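\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Total $l_1$-norm coherence and its relation to purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The total coherence of a state is its coherence in the best basis. It is known for every measure induced by a contractive distance, but for the $l_1$ norm it has been known for all states only in dimensions two and three. We compare the total $l_1$-norm coherence $C_1$ of an $n$-dimensional state $\rho$ with the upper bound $B=[n(n-1)(\Tr\rho^2-1/n)]^{1/2}$ and obtain three results. First, $C_1\geq 0.86B$ for every state in every dimension. Second, $C_1/B\to1$, uniformly in the dimension and the spectrum, when the effective rank of $\rho-\mathbf{1}_n/n$ grows. Third, we determine $C_1$ exactly for all four-dimensional states. In addition, we show that the optimal basis need not make the diagonal uniform, and that imposing this condition can cost a factor approaching $2\sqrt2/\pi$. As applications, we find the exact leading behavior of $C_1$ for many copies of a state, for a state with a maximally mixed register, and for random mixed states.
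\end{abstract}

\section{Introduction}

Superposition underlies interference, and it appears in a density matrix as off-diagonal entries. In the resource theory of coherence \cite{BCP}, the most direct measure is the sum of the moduli of these entries, the $l_1$-norm coherence. Like the other measures of that theory, it changes with the reference basis.

Yu, Yang and Guo \cite{YYG} removed this dependence by maximizing over all bases, and called the result the total coherence. They obtained closed forms for the $l_2$ norm, the relative entropy and the skew information, and showed that the first two agree with a distance from the maximally mixed state. For the $l_1$ norm they stated that the maximum occurs at a uniform diagonal, but did not find its value. Streltsov \textit{et al.} \cite{SKW} later proved that a basis unbiased to the eigenbasis is optimal for every monotone under maximally incoherent operations, which covers all contractive distances.

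The $l_1$ norm is not such a monotone, and Yao \textit{et al.} \cite{Yao} found numerically that the Fourier basis fails to be optimal for it in dimension four. An upper bound $B$ in terms of the purity is known \cite{Singh,CH}. Hu, Shen and Fan \cite{HSF} showed that $B$ is attained by pure states, qubits and qutrits, but not by all four-dimensional states. Their numerical results in dimensions four to six suggested that the gap is small in most cases, and they left the proof open. For states proportional to a projector, the same optimization appears in the theory of projection constants, where attaining $B$ amounts to the existence of an equiangular tight frame \cite{DL}. A related question, whether a matrix is unitarily similar to one whose entries have exactly equal moduli, is studied in Ref.~\cite{CCGH}.

In this paper, we prove that the gap is at most $14\%$ for every state, and that the relative gap vanishes when many eigenvalues contribute to the deviation from the maximally mixed state. Thus the total $l_1$-norm coherence also has a closed form in this limit, and the expectation of Ref.~\cite{HSF} holds in a precise sense. We also solve the four-dimensional case and disprove the statement on the uniform diagonal. To our knowledge, these results are new. Section 2 contains the three main theorems. Section 3 gives further properties, including the limits to any improvement. Section 4 concerns measurement, Section 5 treats large systems, and Section 6 concludes.

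\section{The total coherence based on $l_1$ norm}

Let $\rho$ be an $n$-dimensional state and let $X=\rho-\mathbf{1}_n/n$. We assume $X\neq0$. The optimized $l_1$ measure, its distance-based counterpart and the $l_2$ measure of Ref.~\cite{YYG} are
\begin{gather}
C_1(\rho)=\max_U\sum_{i\neq j}|(UXU^\dagger)_{ij}|,\qquad
\tilde C_1(\rho)=\max_U\sum_{i,j}|(UXU^\dagger)_{ij}|,\nonumber\\
C_2(\rho)=\|X\|_2^2=\Tr\rho^2-\frac1n .
\end{gather}
The Cauchy--Schwarz inequality gives $C_1\leq\tilde C_1\leq n\sqrt{C_2}$ and the known bound \cite{Singh,CH}
\begin{equation}
C_1(\rho)\leq B(\rho)=\sqrt{n(n-1)C_2(\rho)}.
\end{equation}
Equality requires a basis in which the diagonal of $X$ vanishes and all the other entries have equal moduli. We now study how nearly this can be achieved.

\medskip
\textbf{Arbitrary states.}-Our first result needs no assumption on the spectrum.

\smallskip
\textit{Theorem 1. For every state of dimension $n\geq3$,}
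\begin{equation}
C_1\geq\kappa_nB,\qquad
\kappa_n=\frac{\sqrt\pi}{2}\left(1-0.253\min\left\{\frac19,\frac2n\ln\frac n3\right\}\right).
\label{T1}
\end{equation}
\textit{In particular, $\kappa_n>0.86$ and $\kappa_n\to\sqrt\pi/2=0.886\ldots$ The bound is achieved by a basis in which $\rho$ has a uniform diagonal.}
\smallskip

The proof uses two estimates for a random vector. Let $\{e_k\}$ be an orthonormal basis of an $m$-dimensional space, and let
\begin{equation}
u=\frac1{\sqrt m}\sum_{k=1}^m e^{\ii\theta_k}e_k
\label{u}
\end{equation}
with independent uniform phases. For every fixed $v$ in this space,
\begin{align}
\E|\langle u|v\rangle|&\geq\frac{\sqrt\pi}{2}\frac{\|v\|}{\sqrt m},\label{sawa}\\
\E\|v-\langle u|v\rangle u\|&\geq\|v\|\sqrt{1-\frac1m-\frac1{2m^2}}.\label{rest}
\end{align}
Eq.~(\ref{sawa}) is Sawa's inequality \cite{Sawa}, which states that $\E|\sum_kv_ke^{\ii\theta_k}|\geq\frac{\sqrt\pi}{2}(\sum_k|v_k|^2)^{1/2}$ for all complex $v_k$.

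For Eq.~(\ref{rest}) we use a Poincar\'e inequality improved by symmetry, in the spirit of Ref.~\cite{LO}. Take $\|v\|=1$, and put $z_k=v_ke^{-\ii\theta_k}$, $Z=\sum_kz_k$ and $F=\|v-\langle u|v\rangle u\|$. Then
\[
F^2=1-\frac{|Z|^2}{m}=\sum_k\left|z_k-\frac Zm\right|^2 .
\]
The function $F$ is Lipschitz and is invariant under a common shift of the phases. Its Fourier series therefore contains only integer frequency vectors with zero sum. Every such nonzero vector has squared length at least $2$, so $\mathrm{Var}\,F\leq\frac12\E|\nabla F|^2$. Where $F>0$,
\[
\frac{\partial F}{\partial\theta_k}=-\frac{\mathrm{Im}(\bar Zz_k)}{mF}
=-\frac{\mathrm{Im}[\bar Z(z_k-Z/m)]}{mF},
\]
and $\nabla F=0$ almost everywhere on $\{F=0\}$. Hence $|\nabla F|^2\leq|Z|^2/m^2$ almost everywhere. Since $\E|Z|^2=1$, we obtain $(\E F)^2=\E F^2-\mathrm{Var}\,F\geq1-1/m-1/(2m^2)$, as required.

We now choose the basis one vector at a time. Put $\beta=B/[n(n-1)]$ and $V_n=\mathbb C^n$. Given an $m$-dimensional subspace $V_m$ with projector $P_m$, let $X_m$ be the operator $P_mXP_m$ on $V_m$. For $m=n,\ldots,4$, draw $u_m$ as in Eq.~(\ref{u}), using an eigenbasis of $X_m$ and fresh phases. Let $V_{m-1}$ be the orthogonal complement of $u_m$ in $V_m$. For every outcome,
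\begin{equation}
\Tr X_m=0,\qquad\|X_m\|_2^2=m(m-1)\beta^2 .
\label{inv}
\end{equation}
Indeed, this holds for $m=n$. If it holds for $m$, then $\langle u_m|X|u_m\rangle=\Tr X_m/m=0$ and
\begin{equation}
\|P_{m-1}Xu_m\|^2=\|X_mu_m\|^2=\|X_m\|_2^2/m=(m-1)\beta^2 .
\label{row}
\end{equation}
Deleting the row and column of $u_m$ thus preserves the trace and lowers the squared norm by $2(m-1)\beta^2$, which gives Eq.~(\ref{inv}) for $m-1$.

In $V_3$ take $u_l=3^{-1/2}\sum_ke^{\ii\theta_k}e^{2\pi\ii kl/3}e_k$ for $l=1,2,3$, where $\{e_k\}$ is an eigenbasis of $X_3$. Each of these vectors has the distribution (\ref{u}). In this basis $X_3$ is a Hermitian circulant with zero diagonal. Its six off-diagonal entries have equal moduli, which are $\beta$ by Eq.~(\ref{inv}).

Fix $3\leq k\leq n-1$ and define $R_m=\E\|P_mXu_{k+1}\|/(\beta\sqrt m)$ for $3\leq m\leq k$. Eq.~(\ref{row}) gives $R_k=1$. For $m\geq4$, Eq.~(\ref{rest}), applied conditionally on $u_n,\ldots,u_{m+1}$, gives
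\[
R_{m-1}\geq R_m\sqrt{1-\frac1{2m(m-1)}}\geq R_m\left(1-\frac{\gamma}{m(m-1)}\right),\qquad\gamma=0.253 .
\]
Here $\sqrt{1-x/2}\geq1-\gamma x$ on $[0,1/12]$ follows from concavity and the values at the endpoints. Consequently $R_m\geq1-\gamma(1/m-1/k)$. A conditional application of Eq.~(\ref{sawa}) now yields
\begin{equation}
\sum_{l=1}^k\E|\langle u_l|X|u_{k+1}\rangle|
\geq\frac{\sqrt\pi}{2}\beta\Big(3R_3+\sum_{m=4}^kR_m\Big)
\geq\frac{\sqrt\pi}{2}\beta(k-\gamma h_k),
\label{rowsum}
\end{equation}
where $h_k=\sum_{m=4}^k1/m$. The final bound also holds for $k=1,2$, where $h_k=0$ and the left side equals $k\beta$.

For $k\geq4$, the difference $h_k-k/9$ is largest at $k=8,9$, and $h_9=2509/2520<1$. Thus $h_k\leq k/9$. We also have $h_k\leq\ln(n/3)$. Summing Eq.~(\ref{rowsum}) over $k$ and doubling shows that the expected coherence in the basis $\{u_l\}$ is at least $\kappa_nn(n-1)\beta=\kappa_nB$. Some outcome reaches the expectation, which proves Theorem 1.

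\medskip
\textbf{States of large effective rank.}-The constant $\sqrt\pi/2$ is the ratio of the mean modulus to the root mean square for a complex Gaussian, so it reflects the use of random phases. Structured phases can remove this loss. Define the effective rank of $X$ by
\begin{equation}
r=\frac{\|X\|_2^2}{\|X\|_\infty^2}=\frac{\sum_k(\lambda_k-1/n)^2}{\max_k(\lambda_k-1/n)^2},
\end{equation}
where $\lambda_k$ are the eigenvalues of $\rho$. One has $1<r\leq n$.

\smallskip
\textit{Theorem 2. There is an absolute constant $K$ such that every state in every dimension satisfies}
\begin{equation}
\left(1-\frac{K}{(\ln r)^{1/5}}\right)n\sqrt{C_2}\leq C_1\leq n\sqrt{C_2}.
\label{T2}
\end{equation}

The idea is to cut $X$ into small blocks, index the blocks by an abelian group, and take a Fourier transform over that group. Different families of blocks will occupy disjoint sets of frequencies, with sizes proportional to their weights. The superposition of blocks with disjoint supports is borrowed from Steiner equiangular tight frames \cite{FMT} and from Boolean functions with disjoint spectra \cite{ZX}. The quadratic phases are those used for mutually unbiased bases \cite{WF}. The additional step here is to control the size of the support separately for every entry of a block, which allows an arbitrary spectrum.

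By homogeneity we take $\|X\|_2=1$. Let $p$ be a sufficiently large prime with $r\geq e^{p^5}$. We will find a basis with coherence at least $n(1-O(1/p))$, where all implied constants are absolute. This proves the theorem: for large $r$, Bertrand's postulate supplies such a prime with $p\geq\frac12(\ln r)^{1/5}$, and bounded $r$ is covered by increasing $K$.

Put $\vartheta=1+1/p$. The rows of a $p\times p$ block are labelled by $0,\ldots,p-1$. A \textit{pair} is $e=(x,y)$ with $x<y$, and $E=p(p-1)/2$ is the number of pairs.

\smallskip
(1) \textit{Blocks.} Choose uniformly at random $m_0=\lfloor n/p-n/p^2\rfloor$ disjoint $p$-tuples from an eigenbasis of $X$, and apply the Fourier matrix within each tuple. A tuple with eigenvalues $v_1,\ldots,v_p$ gives a block with constant diagonal. Its off-diagonal part $Y$ has weight
\[
\mu=\|Y\|_2^2=\sum_kv_k^2-\frac1p\Big(\sum_kv_k\Big)^2\leq\frac pr .
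\]
Since $\Tr X=0$, we have $\E v_k^2=1/n$ and $\E v_kv_l<0$ for $k\neq l$. Hence $\E\mu\geq(p-1)/n$, and we can fix a choice with total weight $1-O(1/p)$. Discard the blocks with $\mu<1/n$, whose total weight is at most $1/p$.

The \textit{scale} of a remaining block is the integer $s$ with $4^{-s-1}<\mu\leq4^{-s}$. Thus $r/(4p)\leq4^s\leq n$. Round the real and imaginary parts of the entries of $Y$ toward zero to multiples of $2^{-s}/p^2$. The resulting Hermitian matrix $Y'$ satisfies
\begin{equation}
\|Y'\|_2^2\leq\mu,\qquad\|Y-Y'\|_2^2\leq\frac{8\mu}{p^2},\qquad
|Y'_{xy}|^2\geq\frac{4^{-s}}{p^4}\ \text{ if }Y'_{xy}\neq0 .
\label{round}
\end{equation}
Call $(s,Y')$ the \textit{type} of the block. Each scale has at most $T=(2p^2+1)^{2E}$ types. The total rounded weight $\sum\|Y'\|_2^2$ lies between $1-O(1/p)$ and $1$.

\smallskip
(2) \textit{Groups.} By Ingham's theorem \cite{Ingham}, the interval $[t,t+t^{2/3}]$ contains a prime for all large $t$. Hence so does $[t,\vartheta t]$ for $t\geq p^3$. Form a set $\mathcal Q$ by choosing one prime in each interval $[p^3\vartheta^l,p^3\vartheta^{l+1}]$, $0\leq l\leq\lceil\ln p/\ln\vartheta\rceil$. It has $O(p\ln p)$ elements, all in $[p^3,2p^4]$, and their product $Q$ obeys $\ln Q=O(p\ln^2p)$. Given a real $t\geq p^3$, choose $j\geq0$ with $t/p^j\in[p^3,p^4)$. There is then a $q\in\mathcal Q$ such that
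\begin{equation}
t\leq p^jq\leq\vartheta^2t,\qquad p^j\leq t/p^3 .
\label{approx}
\end{equation}

Let $H_i$ be the product of $E$ copies of $\Z_p^i\times\prod_{q\in\mathcal Q}\Z_q$, one for each pair. We say that a pair \textit{owns} the coordinates in its copy. The order of $H_i$ is $N_i=(p^iQ)^E$, and appending zero coordinates gives $H_0\subset H_1\subset\cdots$.

The \textit{level} $i(s)$ of a scale is the least $i$ with $p^iN_i\geq4^s$. It is positive, because $N_0=e^{O(p^3\ln^2p)}<r/(4p)$. By minimality, $N_{i-1}^{1+1/E}=Qp^{i-1}N_{i-1}<Q4^s$, so $N_{i(s)}4^{-s}\leq p^EQ\,4^{-s/(E+1)}$. Summing over the occurring scales and using $E+1\leq p^2/2$, we get
\begin{equation}
\eta:=2ET\sum_sN_{i(s)}4^{-s}\leq e^{O(p^2\ln p)}\left(\frac{4p}{r}\right)^{1/(E+1)}\leq e^{-p^3}.
\label{eta}
\end{equation}

\smallskip
(3) \textit{Cells.} For each type of level $i$, form as many disjoint collections of $2EN_i$ blocks as possible, and discard the rest. The discarded rounded weight is at most $\eta$ in total. The remaining rounded weight $W$ therefore satisfies $1-O(1/p)\leq W\leq1$.

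Split each collection into $2E=p(p-1)$ \textit{cells} of $N_i$ blocks. Relabel the rows and columns in these cells by the $p(p-1)$ invertible affine maps of $\Z_p$, using one map per cell. Write $Y'_c$ for the common rounded matrix of cell $c$, and put
\[
w_{c,e}=2EN_i\,|(Y'_c)_{xy}|^2,\qquad e=(x,y).
\]
The affine maps send $(x,y)$ to each ordered pair of distinct labels exactly once. This fact, Eqs.~(\ref{round}) and (\ref{eta}), and the definition of the level give
\begin{equation}
\sum_cw_{c,e}=W\ \text{ for every }e,\qquad
p^{-i-3}\leq w_{c,e}\leq\eta\ \text{ if }w_{c,e}\neq0 .
\label{w}
\end{equation}

Let $i_*$ be the highest level. Eq.~(\ref{eta}) and $4^s\leq n$ imply $N_{i_*}\leq\eta n\leq n/p^2$. There is thus a multiple $m$ of $N_{i_*}$ in $[m_0,n/p]$. Let $G=H_{i_*}\times\Z_{m/N_{i_*}}$, a group of order $m$.

Index the blocks of each cell of level $i$ by a coset of $H_i$ in $G$. These cosets can be chosen disjoint by placing the cells in decreasing order of size, since the unused set is then always a union of cosets of the current subgroup and there are at most $m_0\leq m$ blocks. To each unused $t\in G$, assign $p$ eigenvectors not used in any cell or for another $t$, and set $Y_t=Y'_t=0$. There are enough eigenvectors because $pm\leq n$. We now have orthonormal vectors $|x,t\rangle$ with
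\begin{equation}
\langle x,t|X|y,t'\rangle=\delta_{tt'}(Y_t)_{xy}\qquad(x\neq y).
\label{blocks}
\end{equation}

\smallskip
(4) \textit{Disjoint frequency sets.} The characters of $G$ are $\chi_\xi(t)=\exp(2\pi\ii\sum_\nu\xi_\nu t_\nu/q_\nu)$, where $\xi\in G$ and $q_\nu$ is the modulus of coordinate $\nu$. Fix a pair $e$. For each cell with $w_{c,e}>0$, apply Eq.~(\ref{approx}) to the number $\vartheta/w_{c,e}\geq p^3$. This gives $(j,q)$ such that
\begin{equation}
\frac{w_{c,e}}{\vartheta^3}\leq d_{c,e}:=\frac1{p^jq}\leq\frac{w_{c,e}}{\vartheta}.
\label{dens}
\end{equation}
Eqs.~(\ref{approx}) and (\ref{w}) give $p^j\leq\vartheta p^i$, so $j$ does not exceed the level $i$ of the cell. Also $p^{-j}=qd_{c,e}\leq2p^4\eta$.

Divide the cells with the same $(j,q)$ into batches of $q$ cells, allowing at most one incomplete batch for each $(j,q)$. Then, for large $p$,
\[
\sum_{\text{batches}}p^{-j}\leq\sum_cd_{c,e}+4|\mathcal Q|p^4\eta
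\leq\frac1\vartheta+4|\mathcal Q|p^4\eta\leq1 .
\]
This is Kraft's condition \cite{CT}. It allows us to give each batch a word over $\Z_p$ of its length $j$, so that no batch's word is a prefix of another's. Give the cells within a batch distinct residues in $\Z_q$.

Define $F_{c,e}\subset G$ by two conditions on the coordinates owned by $e$: the first $j$ of the $\Z_p$ coordinates spell the word of the batch, and the $\Z_q$ coordinate equals the residue of the cell. Call these $j+1$ coordinates \textit{pinned} for $c$. They are coordinates of $H_i$, since $j\leq i$. For fixed $e$, the sets $F_{c,e}$ are disjoint and $|F_{c,e}|=d_{c,e}m$. We carry out this construction for every pair.

\smallskip
(5) \textit{Phases.} On a cell $c=t_0+H_i$, define for each label $z$
\begin{equation}
\phi_z(t_0+h)=\prod_\nu\exp\left[\frac{2\pi\ii}{q_\nu}\big(a_{\nu z}h_\nu^2+b_{\nu z}h_\nu\big)\right],\qquad h\in H_i,
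\end{equation}
where $\nu$ runs over the coordinates of $H_i$. For an unpinned coordinate take $a_{\nu z}=z$ and $b_{\nu z}=0$. If $\nu$ is owned by $(x,y)$ and is pinned at $\zeta$, make just two changes: set $a_{\nu y}=x$ and $b_{\nu x}=\zeta$. Each coordinate has one owner, so these rules do not conflict. Outside the cells put $\phi_z=1$.

For $e=(x,y)$ with $w_{c,e}>0$, consider
\[
f_{c,e}(\xi)=\sum_{t\in c}\phi_x(t)\overline{\phi_y(t)}\,\overline{\chi_\xi(t)} .
\]
Up to a phase, this sum factors over the coordinates of $H_i$. At a coordinate pinned by $e$ the quadratic terms cancel, and the factor is $q_\nu$ for $\xi_\nu=\zeta$ and zero otherwise. At every other coordinate, including those pinned by other pairs, $0<|a_{\nu x}-a_{\nu y}|<p\leq q_\nu$. The factor is then a quadratic Gauss sum modulo an odd prime, with modulus $\sqrt{q_\nu}$ for every $\xi_\nu$. Hence $|f_{c,e}|$ is constant on $F_{c,e}$ and vanishes elsewhere. Parseval's identity gives $\sum_\xi|f_{c,e}|^2=mN_i$, so
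\begin{equation}
\sum_\xi|f_{c,e}(\xi)|=m\sqrt{d_{c,e}N_i}.
\label{flat}
\end{equation}

\smallskip
(6) \textit{The basis.} Complete the orthonormal vectors
\[
|\psi_{z,\xi}\rangle=\frac1{\sqrt m}\sum_{t\in G}\overline{\phi_z(t)}\chi_\xi(t)|z,t\rangle
\]
to a basis of $\mathbb C^n$. By Eq.~(\ref{blocks}), an entry $\langle\psi_{x,\xi}|X|\psi_{y,\xi'}\rangle$ with $x\neq y$ depends on the frequencies only through $\xi-\xi'$, and each difference occurs $m$ times. The moduli of these entries therefore add up to
\begin{equation}
L(Y)=2\sum_{x<y}\sum_{\xi\in G}\Big|\sum_{t\in G}(Y_t)_{xy}\,\phi_x(t)\overline{\phi_y(t)}\,\overline{\chi_\xi(t)}\Big| .
\end{equation}
The disjointness of the sets $F_{c,e}$ and Eqs.~(\ref{w}), (\ref{dens}) and (\ref{flat}) give
\[
L(Y')=2\sum_e\sum_{c:\,w_{c,e}>0}m\sqrt{\frac{d_{c,e}w_{c,e}}{2E}}
\geq\frac{m\sqrt{2E}\,W}{\vartheta^{3/2}}=n\big(1-O(1/p)\big).
\]
By the Cauchy--Schwarz inequality, Parseval's identity and Eq.~(\ref{round}),
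\[
L(Y-Y')\leq m\sqrt{2E}\Big(\sum_t\|Y_t-Y'_t\|_2^2\Big)^{1/2}\leq\frac{\sqrt8\,n}{p}.
\]
Thus $C_1\geq L(Y)\geq L(Y')-L(Y-Y')\geq n(1-O(1/p))$, which proves Theorem 2.

\medskip
\textbf{Four-dimensional states.}-In the lowest dimension left open, the optimization can be done exactly. For $\lambda_1\geq\lambda_2\geq\lambda_3\geq\lambda_4$, let $a\geq b$ be the two numbers $\lambda_1-\lambda_3$ and $\lambda_2-\lambda_4$, and put
\begin{equation}
g=\lambda_1-\lambda_2+\lambda_3-\lambda_4,\qquad
\sigma=\frac{9\,\Tr X^4}{C_2^2}-\frac94,\qquad
\tau=\frac{\sqrt3\,\Tr X^3}{C_2^{3/2}} .
\label{st}
\end{equation}

\textit{Theorem 3. For $n=4$, one has $C_1=B$ if and only if}
\begin{equation}
0\leq\sigma\leq3,\qquad\sigma-2\leq\tau^2\leq\sigma^3/27 .
\label{region}
\end{equation}
\textit{Otherwise $C_1=\max\{M_1,M_2\}$, where}
\begin{align}
M_1&=g+2\sqrt{a^2+b^2},\\
M_2&=\max_{0\leq t\leq1}\left[gt+a\sqrt{3+t^2}+b\sqrt{3-3t^2}\right].
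\end{align}

Here $M_1$ is the value in the Fourier basis, computed in Ref.~\cite{Yao}. To prove the theorem, let $\mathcal S$ be the set of Hermitian $4\times4$ matrices with zero diagonal and off-diagonal entries of modulus one. For Hermitian $A$ we have $\sum_{i\neq j}|A_{ij}|=\max_{S\in\mathcal S}\Tr SA$. The maximum of $\Tr SUXU^\dagger$ over $U$ is the scalar product of the two decreasingly ordered spectra. Hence
\begin{equation}
C_1=\max_{s\in\Sigma}\ x\cdot s,
\label{dual}
\end{equation}
where $x$ is the spectrum of $X$ and $\Sigma$ consists of the spectra of matrices in $\mathcal S$, in all orders. The set $\Sigma$ lies on the sphere $\Omega=\{s\in\mathbb R^4:\sum s_k=0,\ \sum s_k^2=12\}$. For $s\in\Omega$, put $\sigma(s)=\frac1{16}\sum s_k^4-\frac94$ and $\tau(s)=\frac1{24}\sum s_k^3$. Newton's identities give
\begin{equation}
\prod_k(z-s_k)=z^4-6z^2-8\tau(s)z+9-4\sigma(s).
\label{poly}
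\end{equation}

We next determine $\Sigma$. Conjugation by a diagonal unitary makes $S_{12}=S_{13}=S_{14}=1$. Write $S_{23}=e^{\ii\alpha_1}$, $S_{34}=e^{\ii\alpha_2}$ and $S_{42}=e^{\ii\alpha_3}$. Let $c_1,c_2,c_3$ be the three numbers $\cos\frac{\alpha_k+\alpha_l}{2}$, $k<l$, which range independently over $[-1,1]$. The sum of the principal minors of order three is
\[
2\big[\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+\cos(\alpha_1+\alpha_2+\alpha_3)\big]=8c_1c_2c_3,
\]
and $\det S=3-2\sum_{k<l}\cos(\alpha_k+\alpha_l)=9-4\sum_kc_k^2$. So $\sigma(s)=\sum_kc_k^2$ and $\tau(s)=c_1c_2c_3$.

Three numbers $y_k\in[0,1]$ with sum $\sigma$ have a product between $\max\{0,\sigma-2\}$ and $(\sigma/3)^3$. This follows from $\prod y_k\geq1-\sum(1-y_k)$ and the arithmetic--geometric mean inequality. Both extremes are attained, and by continuity so are all values between them. Since the signs of the $c_k$ are free, $\Sigma$ is exactly the set of $s\in\Omega$ for which $(\sigma(s),\tau(s))$ satisfies Eq.~(\ref{region}).

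The only local maximum of $x\cdot s$ on $\Omega$ is at $s_*=\sqrt{12}\,x/\|x\|$. Its value is $B$, and $\sigma(s_*)$ and $\tau(s_*)$ are the numbers in Eq.~(\ref{st}). This proves the first assertion. If $s_*\notin\Sigma$, a maximizer in Eq.~(\ref{dual}) cannot be an interior point of $\Sigma$ in $\Omega$. It must then lie on one of the two boundary curves of the region (\ref{region}).

On the curve $\tau^2=\sigma-2$, write $\tau=\cos2\varphi$ with $0\leq\varphi\leq\pi/2$. The polynomial (\ref{poly}) becomes $(z^2-1)^2-4(z+\tau)^2$, with ordered roots
\[
1+2\cos\varphi\geq-1+2\sin\varphi\geq1-2\cos\varphi\geq-1-2\sin\varphi .
\]
The scalar product is $g+2(\lambda_1-\lambda_3)\cos\varphi+2(\lambda_2-\lambda_4)\sin\varphi$, whose maximum is $M_1$.

On the other curve, $(\sigma,\tau)=(3t^2,t^3)$ with $|t|\leq1$, and the polynomial is $(z^2-2tz-3)(z^2+2tz+4t^2-3)$. Put $D_1=\sqrt{3+t^2}$ and $D_2=\sqrt{3-3t^2}$, so that $D_1^2=D_2^2+4t^2$. For $t\geq0$ the ordered roots are
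\[
t+D_1\geq-t+D_2\geq t-D_1\geq-t-D_2 ,
\]
and the scalar product is $gt+(\lambda_1-\lambda_3)D_1+(\lambda_2-\lambda_4)D_2$. Replacing $t$ by $-t$ negates the roots, and after reordering it interchanges $\lambda_1-\lambda_3$ and $\lambda_2-\lambda_4$ in this expression. As $D_1\geq D_2$, the maximum on this curve is $M_2$. This proves Theorem 3.

For example, the spectrum $(0.4,0.3,0.2,0.1)$ has $\sigma=1.44$ and $\tau=0$, so $C_1=B=\sqrt{0.6}\approx0.7746$. The best value found by the random search in Ref.~\cite{Yao} was about $0.7715$. The spectrum $(\frac12,\frac14,\frac14,0)$ has $\sigma=9/4$ and $\tau=0$, which violates Eq.~(\ref{region}). Here $M_2\leq(2+\sqrt7)/4<M_1$, so $C_1=(1+\sqrt2)/2$, while $B=\sqrt{3/2}$.

\section{Properties}

Unitary invariance and convexity of $C_1$ were noted in Ref.~\cite{YYG}. We add three further properties.

(I) \textit{The two frameworks agree at large effective rank.-} Since $C_1\leq\tilde C_1\leq n\sqrt{C_2}$, Eq.~(\ref{T2}) also holds for $\tilde C_1$. Optimizing the basis and measuring the distance from $\mathbf 1_n/n$ therefore lead to the same expression $n\sqrt{\Tr\rho^2-1/n}$, up to a factor that tends to one as $r\to\infty$.

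(II) \textit{Large dimension cannot replace large effective rank.-} Every projector $P$ of rank $k\geq2$ on $\mathbb C^n$ satisfies \cite{BC,DL}
\[
\sum_{i,j}|P_{ij}|\leq\frac nk\left[1+(k-1)\sqrt{k+1}\right].
\]
For $\rho=P/k$ we have $B^2=(n-1)(n-k)/k$, and $r\to k$ as $n\to\infty$. Thus
\begin{equation}
\limsup_{n\to\infty}\frac{C_1}{B}\leq\frac{1+(k-1)\sqrt{k+1}}{k^{3/2}}=1-\frac1{2k}+O(k^{-3/2}).
\end{equation}
The case $k=3$ shows that the constant $0.86$ cannot be replaced by a number above $5/(3\sqrt3)=0.962\ldots$ Large $k$ shows that the error in Theorem 2 cannot be made $o(1/r)$.

(III) \textit{A uniform diagonal is not always optimal.-} Let $n$ be even, let $0<t\leq1/n$, and let $X$ have the spectrum $(t,0,\ldots,0,-t)$. With $J$ the all-ones matrix of order $n/2$, one representation is
\[
X=\frac{\sqrt2\,t}{n}\begin{pmatrix}J&J\\J&-J\end{pmatrix},
\]
so $C_1\geq\sqrt2(n-1)t$. Einollahzadeh \cite{Ein} proved that a Hermitian matrix $A$ of order $n$ with zero diagonal obeys $\sum_{i,j}|A_{ij}|\leq\cot(\frac{\pi}{2n})\,\Tr|A|$. Hence, in every basis in which $\rho$ has a uniform diagonal,
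\begin{equation}
\frac1{C_1}\sum_{i\neq j}|\rho_{ij}|\leq\frac{\sqrt2\cot(\frac{\pi}{2n})}{n-1}<\frac{2\sqrt2}{\pi}\,\frac{n}{n-1}.
\end{equation}
The right side is less than one for $n\geq12$. For these states no optimal basis has a uniform diagonal, contrary to the statement in Ref.~\cite{YYG}. In particular, no basis unbiased to an eigenbasis is optimal. Since $2\sqrt2/\pi=0.900\ldots$, the limiting constant in Theorem 1 is within $2\%$ of the best that bases with a uniform diagonal can guarantee.

\section{Measurable total $l_1$-norm coherence}

The moment $\Tr\rho^k$ can be read from a probing qubit that controls a cyclic shift of $k$ copies of $\rho$ \cite{Ekert,YYG}. Previously the two-copy measurement gave an upper bound on $C_1$. By Theorem 1 it gives a two-sided estimate: the number $0.925B$ differs from $C_1$ by less than $7.6\%$ of $C_1$, in any dimension and apart from statistical error.

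With up to four copies one also obtains
\begin{align}
\Tr X^3&=\Tr\rho^3-\frac3n\Tr\rho^2+\frac2{n^2},\\
\Tr X^4&=\Tr\rho^4-\frac4n\Tr\rho^3+\frac6{n^2}\Tr\rho^2-\frac3{n^3}.
\end{align}
Since $r\geq C_2/\sqrt{\Tr X^4}\geq\sqrt r$, these moments decide whether the effective rank is large. For two qubits they fix the spectrum, and Theorem 3 then gives $C_1$ exactly.

\section{The total coherence of large systems}

We apply Theorem 2 in three settings. First consider $N$ copies of a fixed mixed state $\rho\neq\mathbf 1_n/n$. Its purity $\mathcal P=\Tr\rho^2$ exceeds both $1/n$ and $\lambda_{\max}^2$. The effective rank for $\rho^{\otimes N}$ is at least $(\mathcal P^N-n^{-N})/\lambda_{\max}^{2N}$, which grows exponentially. Therefore
\begin{equation}
C_1(\rho^{\otimes N})=\big(1-O(N^{-1/5})\big)\left(n\sqrt{\Tr\rho^2}\right)^N ,
\end{equation}
with an implied constant depending on $\rho$. This determines both the growth rate and the prefactor. It also holds for pure states, for which the left side is $n^N-1$.

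Next attach a maximally mixed register of dimension $N$. This divides $C_2$ by $N$ and multiplies both the dimension and $r$ by $N$, so
\begin{equation}
\lim_{N\to\infty}\frac{1}{\sqrt N}\,C_1\!\left(\rho\otimes\frac{\mathbf 1_N}{N}\right)=n\sqrt{C_2(\rho)} .
\end{equation}
The total $l_2$-norm coherence of every state is thus recovered exactly from the $l_1$ measure. When $\rho$ is a qubit, the joint state is the input of deterministic quantum computation with one qubit, and $C_2(\rho)$ is the quantity whose change is taken as the cost of probing in Ref.~\cite{YYG}.

Finally, draw $\rho$ from the Hilbert--Schmidt ensemble, that is, $\rho=AA^\dagger/\Tr AA^\dagger$ with $A$ an $n\times n$ matrix of independent standard complex Gaussian entries. As $n\to\infty$, one has $n\Tr\rho^2\to2$ and $n\lambda_{\max}\to4$ in probability \cite{BS}. Hence $r/n\to1/9$, and
\begin{equation}
C_1(\rho)/\sqrt n\to1,\qquad C_1(\rho)/B(\rho)\to1
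\end{equation}
in probability. So the relative gap to $B$ vanishes for most states of large dimension. In a fixed basis, the mean coherence of these states is asymptotically only $\frac{\sqrt\pi}{2}\sqrt n$ \cite{PPZ}.

\section{Discussion and conclusion}

The total $l_1$-norm coherence is not a function of the purity alone, but we have shown that it always lies between $0.86B$ and $B$. At large effective rank it has the asymptotic closed form $n\sqrt{\Tr\rho^2-1/n}$ in both frameworks of Ref.~\cite{YYG}, and in dimension four it is given exactly by Theorem 3. Unlike the measures induced by contractive distances, it can require a nonuniform diagonal.

We have not obtained an exact formula for $n\geq5$. Such a formula for all $n$ would in particular decide the existence of all complex equiangular tight frames. Two quantitative questions also remain. The best universal constant lies between $0.86$ and $5/(3\sqrt3)$. The best error in Theorem 2 lies between the orders $1/r$ and $(\ln r)^{-1/5}$, and our proof is informative only for very large $r$, so Theorem 1 remains the useful estimate in small systems.

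\end{document}
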